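\documentclass[letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\diag}{Diag}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\tran}{^{\mathsf T}}
\newcommand{\herm}{^{\mathsf H}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Abf}{\mathbf{A}}
\newcommand{\At}{\widetilde{\mathbf{A}}}
\newcommand{\Qbf}{\mathbf{Q}}
\newcommand{\Sbf}{\mathbf{S}}
\newcommand{\dbf}{\mathbf{d}}
\newcommand{\ebf}{\mathbf{e}}
\newcommand{\gbf}{\mathbf{g}}
\newcommand{\hbf}{\mathbf{h}}
\newcommand{\pbf}{\mathbf{p}}
\newcommand{\qbf}{\mathbf{q}}
\newcommand{\rbf}{\mathbf{r}}
\newcommand{\sbf}{\mathbf{s}}
\newcommand{\ubf}{\mathbf{u}}
\newcommand{\vbf}{\mathbf{v}}
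\newcommand{\xbf}{\mathbf{x}}
\newcommand{\zbf}{\mathbf{z}}
\newcommand{\shat}{\widehat{\mathbf{s}}}
\newcommand{\xhat}{\widehat{\mathbf{x}}}
\newcommand{\zhat}{\widehat{\mathbf{z}}}
\newcommand{\taubf}{\boldsymbol{\tau}}
\newcommand{\nubf}{\boldsymbol{\nu}}
\newcommand{\lambf}{\boldsymbol{\lambda}}
\newcommand{\sigbf}{\boldsymbol{\sigma}}
\newcommand{\xibf}{\boldsymbol{\xi}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Global Convergence of Damped Approximate Message Passing with Arbitrary Matrices and Log-Concave Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Damping is the usual remedy when generalized approximate message passing (GAMP) diverges. For an arbitrary transform, it is known to give global convergence for quadratic costs, and local stability for strictly convex costs when the stepsizes are fixed. In this paper, we prove global convergence beyond the quadratic case. With fixed stepsizes, a damping constant of order $\beta^{-3}$ suffices, where $\beta$ is the norm of a normalized transform. No bounds on the curvature of the costs are needed. The exponent $3$ is optimal, although order $\beta^{-1}$ is enough for local stability. We then turn to GAMP with its own adaptive stepsizes. In max-sum mode, we give an explicit condition for global linear convergence when the loss is smooth and the penalty is strongly convex. In sum-product mode with a log-concave model, we show that the large-system Bethe free energy is convex in the means and log-variances, that GAMP has exactly one fixed point, and that GAMP converges to it when the variances are sufficiently damped along with the means. If only the means are damped, the fixed point can be unstable for every choice of damping constants, even for nearly Gaussian models.
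\end{abstract}

\section{Introduction}

Suppose that a vector $\xbf\in\R^n$ with prior proportional to $e^{-G(\xbf)}$ is to be recovered from data with likelihood $e^{-F(\Abf\xbf)}$, where $\Abf\in\R^{m\times n}$ is known and $F(\zbf)=\sum_iF_i(z_i)$ and $G(\xbf)=\sum_jG_j(x_j)$ are separable. One may seek the posterior mean, or the maximum a posteriori (MAP) estimate, which solves
\begin{equation}\label{eq:MAP}
 \min_{\xbf\in\R^n} f(\xbf),\qquad f(\xbf):=F(\Abf\xbf)+G(\xbf).
\end{equation}
Approximate message passing \cite{DMM} and its generalization GAMP \cite{Rangan} address both problems using only matrix-vector products and scalar operations. Their behavior for large i.i.d.\ Gaussian $\Abf$ is described by a state evolution \cite{BM,JM}. For other matrices they can diverge.

Rangan, Schniter, Fletcher, and Sarkar \cite{RSFS} analyzed a version of GAMP with damping constants $\theta_s,\theta_x\in(0,1]$. For Gaussian models with identical variances and scalar stepsizes, they found the exact convergence threshold. For strictly convex costs and fixed stepsizes, they proved \emph{local} stability under the condition
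\begin{equation}\label{eq:local}
 \theta_s\theta_x\|\At\|_2^2<1,
\end{equation}
where $\At$ is a row-column normalization of $\Abf$ at the fixed point. They left open both global convergence for strictly convex costs and the analysis of adaptive stepsizes.

Later work has mostly changed the algorithm. The adaptive damping scheme of \cite{Vila}, which also damps the variances, performs well in experiments but has no convergence proof. The ADMM-GAMP method of \cite{ADMM} adds an outer loop and a least-squares step. For smooth, strictly convex costs, it reaches the MAP estimate or, in sum-product mode, a local minimum of the large-system-limit Bethe free energy (LSL-BFE). The stationary points of this energy are the fixed points of sum-product GAMP \cite{Fixed,Krzakala}, and it is treated as non-convex in \cite{ADMM,Fixed}. To our knowledge, both questions have remained open for damped GAMP itself.

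Our first main result settles the fixed-stepsize question up to a constant factor. Theorem~\ref{thm:fixed} gives global convergence when $\theta_s=\theta_x$ is of order $\|\At\|_2^{-3}$, with $\At$ now normalized by global slope bounds. It covers all the estimation functions allowed in the local result of \cite{RSFS}, and also nonsmooth problems such as the LASSO. Theorem~\ref{thm:cycle} shows that this order cannot be improved. In particular, \eqref{eq:local} does not imply global convergence.

The remaining results concern adaptive stepsizes. Theorem~\ref{thm:ms} establishes global linear convergence of the max-sum algorithm of \cite{RSFS} under curvature bounds, and shows that the damping must now depend on those bounds. For sum-product GAMP with a log-concave model, Theorem~\ref{thm:unique} shows that the fixed point is unique for every $\Abf$, and Theorem~\ref{thm:sp} proves convergence when the variances are also damped. Theorem~\ref{thm:unstable} shows that this last requirement cannot be dropped.

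The proofs draw on several known ideas. Theorem~\ref{thm:fixed} uses a multiplier from the O'Shea--Zames--Falb class \cite{OY,ZF}, which was applied to optimization algorithms in \cite{LRP}; the new step is the construction of the multiplier. Periodic orbits have been used to disprove global stability in \cite{SC,KS,GTD}. The variance inequality behind Theorem~\ref{thm:unique} comes from an argument of Cordero-Erausquelin, Fradelizi, and Maurey \cite{CFM}.

\emph{Notation}: As in \cite{RSFS}, $\ubf.\vbf$ and $\ubf./\vbf$ are component-wise products and quotients. We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_2$ and $\|\cdot\|_F$ for the spectral and Frobenius norms, and $(u)_+=\max\{u,0\}$. The letters $c,C$ denote positive constants that may change from line to line.

\section{Damped GAMP}

\subsection{The Algorithm}

Assume that $\Abf$ has no zero row or column. Let $\Sbf=\Abf.\Abf$ (vector stepsizes) or $\Sbf=\frac{\|\Abf\|_F^2}{mn}\one\one\tran$ (scalar stepsizes); our results hold for either choice. Starting from $\sbf^{-1}$, $\xbf^0$, and $\taubf_x^0>\zero$, damped GAMP computes, for $t=0,1,\dots$,
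\begin{equation}\label{eq:gamp}
\begin{aligned}
 \one./\nubf_p^t&=\Sbf\taubf_x^t, & \pbf^t&=\sbf^{t-1}+\nubf_p^t.\Abf\xbf^t,\\
 \nubf_s^t&=\nubf_p^t.g_s'(\pbf^t,\nubf_p^t), & \shat^t&=g_s(\pbf^t,\nubf_p^t),\\
 && \sbf^t&=(1-\theta_s)\sbf^{t-1}+\theta_s\shat^t,\\
 \one./\taubf_r^t&=\Sbf\tran\nubf_s^t, & \rbf^t&=\xbf^t-\taubf_r^t.\Abf\tran\sbf^t,\\
 \widehat{\taubf}^t&=\taubf_r^t.g_x'(\rbf^t,\taubf_r^t), & \xhat^t&=g_x(\rbf^t,\taubf_r^t),\\
 \taubf_x^{t+1}&=(1-\theta_\tau)\taubf_x^t+\theta_\tau\widehat{\taubf}^t,\qquad & \xbf^{t+1}&=(1-\theta_x)\xbf^t+\theta_x\xhat^t.
\end{aligned}
\end{equation}
The algorithms of \cite{RSFS} are the case $\theta_\tau=1$. By \emph{fixed stepsizes} we mean that $\nubf_p^t$ and $\taubf_r^t$ are replaced by arbitrary constant positive vectors, so that the state is $(\sbf^{t-1},\xbf^t)$.

The estimation functions act component-wise, and primes refer to their first argument. In \emph{max-sum} mode,
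\[
 [g_s]_i(p,\nu)=p-\nu\prox_{F_i/\nu}(p/\nu)=\prox_{\nu F_i^*}(p),\qquad [g_x]_j(r,\tau)=\prox_{\tau G_j}(r),
\]
where $F_i^*$ is the convex conjugate. In \emph{sum-product} mode, $[g_s]_i(p,\nu)=p-\nu\widehat z$, where $\widehat z$ is the mean of the density proportional to $e^{-F_i(z)+pz-\nu z^2/2}$, and $[g_x]_j(r,\tau)$ is the mean of the density proportional to $e^{-G_j(x)-(x-r)^2/(2\tau)}$. These densities are called beliefs.

We allow any $\sbf^{-1}$. The customary choice $\sbf^{-1}=\zero$ does not avoid the counterexamples below, because subtracting $\ip{\ubf}{\zbf}$ from $F$ and adding $\ip{\ubf}{\Abf\xbf}$ to $G$ merely translates all $\sbf^t$ by $-\ubf$.

\subsection{Relation to the Arrow--Hurwicz Method}

Undamped max-sum GAMP with fixed scalar stepsizes is the Arrow--Hurwicz primal-dual method \cite{RSFS}. He, You, and Yuan \cite{HYY} showed that this method can fail for arbitrarily small constant stepsizes. They proved convergence when one term is strongly convex, under a stepsize restriction that involves the modulus. Saddle-gap guarantees on bounded domains were recently reported in \cite{LongTails}. The next section gives convergence of the iterates with no dependence on a modulus or a domain radius.

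\section{Global Convergence with Fixed Stepsizes}

\subsection{Convergence}

\begin{assumption}\label{as:slope}
There are vectors $\qbf_s,\qbf_x$ with entries in $(0,1]$ such that the difference quotients of $[g_s]_i(\cdot,\nu_{p_i})$ lie in $[0,q_{s_i}]$ and those of $[g_x]_j(\cdot,\tau_{r_j})$ lie in $[0,q_{x_j}]$. For at least one of $g_s$ and $g_x$, the difference quotients of all components lie in $(0,1)$.
\end{assumption}

The slope bounds may always be taken equal to one. Let $q_{\min}$ be the smallest of them, and set
\[
 \At:=\diag(\nubf_p.\qbf_s)^{1/2}\,\Abf\,\diag(\taubf_r.\qbf_x)^{1/2}.
\]

\begin{theorem}\label{thm:fixed}
Consider GAMP with fixed stepsizes and $\theta_s=\theta_x=\theta\in(0,1]$. Suppose that Assumption~\ref{as:slope} holds and that there is exactly one fixed point. If
\begin{equation}\label{eq:cubic}
 \theta\beta^2(\beta+5)<4,\qquad\text{where }\ \beta:=\frac{2\|\At\|_2}{2-\theta+\theta q_{\min}},
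\end{equation}
then the iterates converge to that point from every initialization.
\end{theorem}
\begin{IEEEproof} See Appendix~\ref{app:fixed}. \end{IEEEproof}

Note that $\|\At\|_2\le\beta\le2\|\At\|_2$, with $\beta=\|\At\|_2$ when the slope bounds equal one. The local result \cite[Thm.~3]{RSFS} assumes that a fixed point exists and that $g_s'$ and $g_x'$ take values in $(0,1)$. Assumption~\ref{as:slope} then holds, and the fixed point is automatically unique (see the end of Appendix~\ref{app:fixed}). Thus Theorem~\ref{thm:fixed} places no additional hypothesis on the model.

\subsection{Examples}

In these examples we take all slope bounds equal to one.

\paragraph{Nonsmooth penalties}
In max-sum mode, Assumption~\ref{as:slope} holds if each $F_i$ is differentiable and strictly convex and each $G_j$ is closed, proper, and convex. The fixed points are the pairs $(\nabla F(\Abf\xbf),\xbf)$ with $\xbf$ solving \eqref{eq:MAP}. The theorem therefore covers the LASSO and $\ell_1$-penalized logistic regression whenever the solution is unique.

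\paragraph{No damping}
For the same costs, taking $\theta=1$ shows that the Arrow--Hurwicz method converges when $\nu_p\tau_r\|\Abf\|_2^2\le2/3$.

\paragraph{Peak-to-average ratio}
For scalar stepsizes with $\nu_p\tau_r\|\Abf\|_F^2=\min\{m,n\}$, the quantity $\beta^2$ is the peak-to-average ratio $\kappa(\Abf)\geq 1$ of the squared singular values. Then $\theta<\frac23\kappa(\Abf)^{-3/2}$ suffices. The Gaussian threshold in \cite{RSFS} is of order $\kappa(\Abf)^{-1/2}$.

\subsection{Optimality of the Exponent}

The cubic dependence in \eqref{eq:cubic} is necessary, and unequal damping constants do not help.

\begin{theorem}\label{thm:cycle}
Let $\theta_s,\theta_x\in(0,1]$ and $\beta>0$ satisfy $\max\{\theta_s,\theta_x\}\,\beta^3\ge5\cdot10^4$. Then there are a matrix with $\|\Abf\|_2=\beta$ and smooth $F_i,G_j$, with second derivatives bounded above and below by positive constants, such that max-sum GAMP with fixed stepsizes $\nubf_p=\one$, $\taubf_r=\one$ has a nonconstant periodic orbit.
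\end{theorem}
\begin{IEEEproof} See Appendix~\ref{app:cycle}. \end{IEEEproof}

For $\beta\ge224$ and $\theta_s=\theta_x=5\cdot10^4/\beta^3$, these examples satisfy \eqref{eq:local}. Their fixed point is locally stable but does not attract all trajectories.

\section{Max-Sum GAMP with Adaptive Stepsizes}

We now let the stepsizes evolve according to \eqref{eq:gamp}. Suppose that the costs are twice continuously differentiable, with
\begin{equation}\label{eq:curv}
 0<F_i''\le L,\qquad G_j''\ge\mu>0,
\end{equation}
and define $\chi:=L\|\Abf\|_2^2/\mu$ and $\rho:=L\max_i[\Sbf\one]_i/\mu\le\chi$.

\begin{theorem}\label{thm:ms}
Consider max-sum GAMP \eqref{eq:gamp} with $\theta_\tau=1$. If \eqref{eq:curv} holds and
\begin{equation}\label{eq:msSuff}
 \chi\,\theta_x(2+2\rho-\theta_s)<\theta_s(2-\theta_x),
\end{equation}
then, from every initialization, $\xbf^t$ converges linearly to the solution $\xbf^*$ of \eqref{eq:MAP}, and $\sbf^t$ converges linearly to $\nabla F(\Abf\xbf^*)$. Conversely, for any $\Abf,L,\mu$ such that
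\begin{equation}\label{eq:msNec}
 \chi\,\theta_s\theta_x>(2-\theta_s)(2-\theta_x),
\end{equation}
there are costs satisfying \eqref{eq:curv} for which the algorithm has an orbit of period two.
\end{theorem}
\begin{IEEEproof} See Appendix~\ref{app:ms}. \end{IEEEproof}

For any $\theta_s$, condition \eqref{eq:msSuff} holds once $\theta_x$ is small. When $\theta_s=1$, convergence is guaranteed for $\theta_x<2/(1+\chi(1+2\rho))$ and can fail for $\theta_x>2/(1+\chi)$. In contrast with Theorem~\ref{thm:fixed}, no damping chosen from $\Abf$ alone works for all strictly convex costs.

\section{Sum-Product GAMP with Adaptive Stepsizes}

\subsection{Uniqueness of the Fixed Point}

In sum-product mode, the limiting means depend on the limiting variances, so even the number of fixed points is in question. We make the following assumption, which admits Laplace and uniform priors and Gaussian, logistic, and probit likelihoods.

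\begin{assumption}\label{as:lc}
Each $e^{-G_j}$ is a log-concave probability density, whose support has interior $I_j$. Each $F_i:\R\to\R$ is convex, nonconstant, and bounded below.
\end{assumption}

For $\phi$ equal to any $F_i$ or $G_j$, and for $\lambda>0$, define
\begin{equation}\label{eq:gibbs}
 \phi^{[\lambda]}(u):=\min_b\Big\{\int b\,(\phi+\ln b)+\frac\lambda2\var(b)\Big\},
\end{equation}
where the minimum is over probability densities $b$ with mean $u$. Let
\[
 \Phi_j(x,\tau):=\sup_{\lambda>0}\Big\{G_j^{[\lambda]}(x)-\frac{\lambda\tau}2\Big\},\qquad
 \Psi_i(z,\tau):=F_i^{[1/\tau]}(z)+\frac12\ln(2\pi\tau),
\]
and, on $\Omega:=\prod_jI_j\times(0,\infty)^n$, let
\begin{equation}\label{eq:J}
 J(\xbf,\taubf):=\sum_j\Phi_j(x_j,\tau_j)+\sum_i\Psi_i\big([\Abf\xbf]_i,[\Sbf\taubf]_i\big).
\end{equation}
This is a finite-dimensional form of the LSL-BFE of \cite{Fixed,Krzakala}, in which the beliefs have been minimized out.

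\begin{theorem}\label{thm:unique}
Under Assumption~\ref{as:lc}, $J$ is a convex function of $(\xbf,\ln\taubf)$. Sum-product GAMP has exactly one fixed point, and its components $(\xbf,\taubf_x)$ form the unique minimizer of $J$.
\end{theorem}
\begin{IEEEproof} See Appendix~\ref{app:unique}. \end{IEEEproof}

\subsection{Convergence}

\begin{theorem}\label{thm:sp}
Let Assumption~\ref{as:lc} hold and fix $\theta_s\in(0,1]$. For every compact set of initializations in $\R^m\times\Omega$, there is a $\bar\theta>0$ such that sum-product GAMP with $0<\theta_x=\theta_\tau\le\bar\theta$ converges to its fixed point from all of them. If, in addition, the costs are twice continuously differentiable with $F_i''\le L$ and $0<\mu\le G_j''\le L$, then a single $\bar\theta$ works for all initializations.
\end{theorem}
\begin{IEEEproof} See Appendix~\ref{app:sp}. \end{IEEEproof}

For Gaussian models, the variance recursion is decoupled from the means and converges without damping \cite[Thm.~1]{RSFS}. One might therefore expect Theorem~\ref{thm:sp} to hold with $\theta_\tau=1$. An arbitrarily small skewness rules this out.

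\begin{theorem}\label{thm:unstable}
For every $\eta\in(0,\frac12)$, there are an integer $n$ and smooth costs with $|F_i''-1|\le\eta$ and $|G_j''-\frac12|\le\eta$ such that the following holds for $\Abf=n^{-1/2}\one\one\tran\in\R^{n\times n}$. For $\theta_\tau=1$ and every $\theta_s,\theta_x\in(0,1]$, the Jacobian of sum-product GAMP at its unique fixed point has an eigenvalue of modulus greater than one. Moreover, the iterates fail to converge from $(s\one,x\one,\tau\one)$ for almost every $(s,x,\tau)\in\R^2\times(0,\infty)$.
\end{theorem}
\begin{IEEEproof} See Appendix~\ref{app:unstable}. \end{IEEEproof}

Instability under every damping has also been found for Gaussian belief propagation \cite{Watanabe}, where the means diverge with the variances held at their fixed point. Here the cause is the feedback between means and variances. By Theorem~\ref{thm:sp}, these same examples converge globally once $\theta_x=\theta_\tau$ is small.

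\section*{Conclusions}

With fixed stepsizes, damped GAMP converges globally for strictly convex costs, and the damping needed in the worst case is of order $\|\At\|_2^{-3}$. With adaptive stepsizes, damping the means suffices in max-sum mode under curvature bounds. In sum-product mode, log-concavity gives a unique fixed point, but in general the variances must be damped as well. Several questions remain. The constants in Theorems~\ref{thm:fixed} and~\ref{thm:cycle} are far apart. The conditions in Theorem~\ref{thm:ms} do not match, and that theorem does not cover the $\ell_1$ penalty. Finally, the constant $\bar\theta$ in Theorem~\ref{thm:sp} is not explicit, and we do not know whether it must depend on the initialization when the curvature bounds fail.

\appendices

\section{Proof of Theorem~\ref{thm:fixed}}\label{app:fixed}

\subsection{Normalization}

The fixed-stepsize recursion is symmetric under exchanging $\sbf$ and $\xbf$, replacing $\Abf$ by $-\Abf\tran$, and shifting by half an iteration. We may thus assume that $g_s$ has difference quotients in $(0,1)$. Since \eqref{eq:cubic} is strict, we may also slightly increase each slope bound that is less than one, so that no difference quotient attains it.

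Translate the fixed point to the origin, and divide $\sbf$ by $(\nubf_p.\qbf_s)^{1/2}$ and $\xbf$ by $(\taubf_r.\qbf_x)^{1/2}$. Put $\alpha=1-\theta$, $\Qbf_s=\diag(\qbf_s)$, and $\Qbf_x=\diag(\qbf_x)$. After a corresponding rescaling of $\pbf$ and $\rbf$, the iteration becomes
\begin{equation}\label{eq:lin}
\begin{aligned}
 \pbf^t&=\Qbf_s\sbf^{t-1}+\At\xbf^t,&\qquad \sbf^t&=\alpha\sbf^{t-1}+\theta\shat^t,\\
 \rbf^t&=\Qbf_x\xbf^t-\At\tran\sbf^t,& \xbf^{t+1}&=\alpha\xbf^t+\theta\xhat^t,
\end{aligned}
\end{equation}
with $\shat^t=\gamma_s(\pbf^t)$ and $\xhat^t=\gamma_x(\rbf^t)$. The components of $\gamma_s$ and $\gamma_x$ vanish at zero and have difference quotients in $(0,1)$ and $[0,1]$, respectively. Define
\[
 \vbf^t:=(\shat^t,\xhat^t),\qquad \ebf^t:=(\pbf^t,\rbf^t)-\vbf^t,\qquad D_t:=\ip{\ebf^t}{\vbf^t}\ge0.
\]
Regarding $\vbf$ as the input of \eqref{eq:lin}, we have $\ebf=\mathcal L\vbf+\ebf_0$. Here $\mathcal L$ is a causal convolution with summable kernel, and $\ebf_0$, the response to the initial state, is summable. Our goal is to show that $\sum_tD_t<\infty$.

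\subsection{Construction of a Multiplier}

\begin{lemma}\label{lem:mult}
Under \eqref{eq:cubic}, there are $\delta>0$ and summable $h_k\ge0$, $k\in\mathbb Z\setminus\{0\}$, such that the operator
\begin{equation}\label{eq:Nform}
 (\mathcal N\ubf)^t:=\delta\ubf^t+\sum_kh_k(\ubf^t-\ubf^{t+k})
\end{equation}
satisfies $\sum_{t\in\mathbb Z}\ip{(\mathcal L\ubf)^t}{(\mathcal N\ubf)^t}\le0$ for every square-summable $\ubf$.
\end{lemma}

\begin{IEEEproof}
Let $\epsilon=\theta\beta$. Condition \eqref{eq:cubic} reads $\epsilon^3/\theta^2+5\epsilon^2/\theta<4$, and so $\epsilon^2<4/5$. For $|\omega|\le\pi$, write $\zeta=e^{i\omega}$ and $\varphi=\omega/2$.

The Fourier coefficients $R_k$ of $R(\omega):=(\epsilon^2-4\sin^2\varphi)_+$ satisfy
\[
 |R_k|\le b_{|k|},\qquad b_0:=\frac{\epsilon^3}4,\qquad b_k:=\min\Big\{\frac{\epsilon^3}4,\frac{4\epsilon}{\pi k^2}\Big\}\quad(k\ge1).
\]
Indeed, the substitution $u=2\sin\varphi$ gives $|R_k|\le R_0\le2\epsilon^3/(3\pi\sqrt{1-\epsilon^2/4})\le\epsilon^3/4$. The second bound holds because $R'$ has total variation at most $8\epsilon$. Comparison with an integral gives $\sum_{k\ge1}b_k\le2\epsilon^2/\sqrt\pi$.

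Define an even sequence by $a_0=b_0/(2\theta)$ and $a_k=\alpha a_{k-1}+b_{k-1}/2$ for $k\ge1$. By induction, $\theta a_k\ge b_k/2$ for $k\ge0$, and hence $a_k$ is nonincreasing in $|k|$. Summing the recursion and using $\epsilon/8+2/\sqrt\pi<5/4$, we get
\begin{equation}\label{eq:mass}
 \sum_{k\in\mathbb Z}a_k=\frac{b_0}{\theta^2}+\frac1\theta\Big(\frac{b_0}2+\sum_{k\ge1}b_k\Big)\le\frac{\epsilon^3}{4\theta^2}+\frac{5\epsilon^2}{4\theta}<1.
\end{equation}
Thus $\Lambda(\omega):=\sum_ka_k\zeta^k$ is real and less than one. Let $\mathcal N$ have frequency response
\[
 N(\omega):=(\theta+\zeta^{-1}-\alpha\zeta)\big(1-\Lambda(\omega)\big)+(4\sin^2\varphi-\epsilon^2)_+,
\]
where $\zeta$ corresponds to advancing time by one step.

We first check that $\mathcal N$ has the form \eqref{eq:Nform}. Since $4\sin^2\varphi=2-\zeta-\zeta^{-1}$,
\[
 N=2+\theta-\epsilon^2-(1+\alpha)\zeta+\sum_k(R_k-K_k)\zeta^k,\qquad K_k:=(a_{k+1}-\alpha a_k)+(a_k-\alpha a_{k-1}).
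\]
For $k\ge1$ we have $K_k=(b_k+b_{k-1})/2\ge b_k$. For $k\le-1$, monotonicity gives $K_k\ge2\theta a_k\ge b_{|k|}$. So the coefficient of $\zeta^k$ in $N$ is nonpositive for every $k\ne0$. Also, $\delta=N(0)=2\theta(1-\Lambda(0))>0$.

Next let $W:=e^{i\varphi}-\alpha e^{-i\varphi}=\theta\cos\varphi+i(2-\theta)\sin\varphi$. Then $\theta+\zeta^{-1}-\alpha\zeta=2\overline W\cos\varphi$, so that $M:=NW=M_1+iM_2$ has
\[
 M_1\ge0,\qquad M_2=(2-\theta)\sin\varphi\,(4\sin^2\varphi-\epsilon^2)_+ .
\]
Take Fourier transforms in \eqref{eq:lin} with input $\ubf=(\shat,\xhat)$, and set $\sigbf=e^{-i\varphi}\sbf$ and $\xibf=e^{i\varphi}\xbf$. This gives
\[
 \theta\shat=W\sigbf,\quad\theta\xhat=W\xibf,\quad
 \pbf=e^{-i\varphi}(\Qbf_s\sigbf+\At\xibf),\quad
 \rbf=e^{-i\varphi}\Qbf_x\xibf-e^{i\varphi}\At\tran\sigbf.
\]
Consider $\theta\operatorname{Re}[(N\ubf)\herm\mathcal L\ubf]$ as a quadratic form in $(\sigbf,\xibf)$. Its cross term is
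\[
 \operatorname{Re}\big[(\overline M-M)e^{-i\varphi}\sigbf\herm\At\xibf\big]\le|M_2|\,\|\At\|_2\big(\|\sigbf\|^2+\|\xibf\|^2\big).
\]
The diagonal coefficient of a coordinate with slope bound $q$ is
\[
 \operatorname{Re}\big[\overline M(qe^{-i\varphi}-W/\theta)\big]
 =-(1-q)M_1\cos\varphi-\frac{2-\theta+\theta q}{\theta}M_2\sin\varphi\le-|M_2|\,\|\At\|_2,
\]
because $M_2$ has the sign of $\sin\varphi$ and vanishes unless $|\sin\varphi|>\theta\beta/2$. The form is therefore nonpositive at every frequency, and Parseval's identity completes the proof.
\end{IEEEproof}

\subsection{Convergence}

Write $\Sigma_T=\sum_{t=0}^TD_t$.

\begin{lemma}\label{lem:coerc}
We have $\max_{t\le T}\|\vbf^t\|\le C(1+\Sigma_T)$, with $C$ independent of $T$. If $D_t\to0$, then $(\sbf^t,\xbf^t)\to\zero$.
\end{lemma}

\begin{IEEEproof}
Each component of $\gamma_s$ and of $\mathrm{id}-\gamma_s$ is strictly increasing and vanishes at zero. Hence, for each $\eta>0$, their product at $p$ is at least $c_\eta|p|$ for $|p|\ge\eta$. It follows that $\|\pbf^t\|\le C(1+D_t)$, and that $D_t\to0$ forces $\pbf^t\to\zero$.

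The map $\gamma_x$ is the proximal map of a separable closed convex function $g\ge g(\zero)=0$. Since $\rbf^t-\xhat^t\in\partial g(\xhat^t)$, we have $g(\xhat^t)\le D_t$. Suppose that $g(\xbf)=0$ and $\At\xbf=\zero$. Then $\gamma_x(\xbf)=\xbf$. As slope bounds below one are not attained, $x_j=0$ whenever $q_{x_j}<1$, so $\Qbf_x\xbf=\xbf$. Thus $(\zero,\xbf)$ is a fixed point, and $\xbf=\zero$. The closed convex function $\widetilde g(\xbf):=g(\xbf)+\|\At\xbf\|$ therefore vanishes only at the origin. Consequently $\|\xbf\|\le C(1+\widetilde g(\xbf))$, and $\widetilde g(\xbf)\to0$ forces $\xbf\to\zero$.

Now use $\|\shat^t\|\le\|\pbf^t\|$ and the identities
\[
 \At\xbf^t=\pbf^t-\Qbf_s\sbf^{t-1},\qquad\theta\At\xhat^t=\At\xbf^{t+1}-\alpha\At\xbf^t.
\]
They give the bound $C(1+\Sigma_T)$ for $\shat^t$ and $\sbf^t$ when $t\le T$, and for $\xhat^t$ when $t<T$. The same bound follows for $\xbf^T$, and then for $\|\xhat^T\|\le\|\rbf^T\|$. If $D_t\to0$, the same identities show in turn that $\sbf^t$, $\At\xhat^t$, $\xhat^t$, and $\xbf^t$ tend to zero.
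\end{IEEEproof}

The operator $\mathcal N$ is not causal, so we need to extend a finite piece of the trajectory suitably. Fix $T$. Let $\ubf^t=\zero$ for $t<0$ and $\ubf^t=\vbf^t$ for $0\le t\le T$. For $t>T$, require that $(\mathcal N\ubf)^t=\zero$, that is,
\[
 \ubf^t=\frac{\sum_kh_k\ubf^{t+k}}{\delta+\sum_kh_k}.
\]
This equation has a unique summable solution by the contraction principle, and $\sup_t\|\ubf^t\|\le\max_{t\le T}\|\vbf^t\|$.

For each coordinate $l$, the points $(0,0)$ and $(v_l^t,e_l^t)$, $0\le t\le T$, lie on a monotone curve. Hence there is a Lipschitz convex function $\psi\ge\psi(0)=0$ with $e_l^t\in\partial\psi(v_l^t)$. Extend these numbers to a bounded sequence $\widetilde e^{\,t}\in\partial\psi(u_l^t)$ that vanishes for $t<0$. Then $\widetilde e^{\,t}u_l^t\ge0$ and, for every $k$,
\[
 \sum_t\widetilde e^{\,t}(u_l^t-u_l^{t+k})\ge\sum_t\big[\psi(u_l^t)-\psi(u_l^{t+k})\big]=0.
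\]
Combining these inequalities according to \eqref{eq:Nform} and summing over $l$, we obtain
\[
 \delta\Sigma_T\le\sum_{t=0}^T\ip{\ebf^t}{(\mathcal N\ubf)^t}
 =\sum_{t\in\mathbb Z}\ip{(\mathcal L\ubf)^t}{(\mathcal N\ubf)^t}+\sum_{t=0}^T\ip{\ebf_0^t}{(\mathcal N\ubf)^t}.
\]
Both steps use $(\mathcal N\ubf)^t=\zero$ for $t>T$, and the second also uses the causality of $\mathcal L$. By Lemma~\ref{lem:mult}, the right side is at most $\sum_{k\ge0}c_k\|\ubf^k\|$, for a summable sequence $c_k\ge0$ determined by $\ebf_0$ and $\mathcal N$ alone. So, for $T\ge T_0$, Lemma~\ref{lem:coerc} gives
\[
 \delta\Sigma_T\le\sum_{k\le T_0}c_k\|\vbf^k\|+C(1+\Sigma_T)\sum_{k>T_0}c_k.
\]
Choosing $T_0$ with $C\sum_{k>T_0}c_k\le\delta/2$ shows that $\Sigma_T$ is bounded. Thus $D_t\to0$, and the theorem follows from Lemma~\ref{lem:coerc}.

Finally, we verify the uniqueness remark that follows the theorem. With all slope bounds equal to one, any fixed point of \eqref{eq:lin} has $\vbf=(\sbf,\xbf)$ and $\ebf=(\At\xbf,-\At\tran\sbf)$, so $\ip\ebf\vbf=0$. If both estimation functions have difference quotients in $(0,1)$, this forces $\vbf=\zero$.

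\section{Proof of Theorem~\ref{thm:cycle}}\label{app:cycle}

By the symmetry used in Appendix~\ref{app:fixed}, which exchanges $F^*$ and $G$, we may assume that $\theta:=\theta_s\le\theta_x$. Put $\epsilon=\sqrt{\theta_s\theta_x}\,\beta$, so that $\epsilon^3/\theta^2\ge\theta_x\beta^3\ge5\cdot10^4$. Call a periodic sequence \emph{band-limited} if all its frequencies satisfy $2|\sin(\omega/2)|<\epsilon$.

\begin{lemma}\label{lem:peak}
For some $T\ge2$, there is a real, even, band-limited, $T$-periodic sequence $\Gamma$ with mean zero such that
\[
 \sigma(t):=\Gamma(t+1)-(2-\theta)\Gamma(t)+(1-\theta)\Gamma(t-1)
\]
attains its maximum only at $t\equiv0\pmod T$.
\end{lemma}

\begin{IEEEproof}
It suffices to find an even, band-limited, $T$-periodic $w\ge0$ with mean one and $w(0)=0$ such that
\begin{equation}\label{eq:w}
 w(t)>\theta t,\qquad w(t)\ge\theta\sum_{k=1}^tw(k),\qquad1\le t\le T/2.
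\end{equation}
Indeed, let $\Gamma$ be the mean-zero periodic sequence with second difference $1-w$. It is even, and $\Gamma(t)-\Gamma(t-1)=t-\frac12-\sum_{k=1}^{t-1}w(k)$ for $t\ge1$. Hence
\[
 \sigma(0)-\sigma(t)=w(t)-\theta t+\theta\sum_{k=1}^{t-1}w(k),\qquad
 \sigma(0)-\sigma(-t)=w(t)+\theta t-\theta\sum_{k=1}^tw(k),
\]
and both are positive for $1\le t\le T/2$.

If $\epsilon>2$, take $T=2$ and $w(1)=2$. Otherwise let $M=\lceil4\pi/\epsilon\rceil\le(4\pi+2)/\epsilon$. Since $16(4\pi+2)^3<5\cdot10^4$, we have $16\theta^2M^3\le1$. Let $K=\lfloor1/(2\theta M)\rfloor$ and $T=KM$. Then
\[
 K\ge2,\qquad K\ge\frac1{4\theta M}\ge4\theta M^2,\qquad\theta T\le\frac12.
\]
Using the Fej\'er kernel, define
\[
 \phi(t):=\Big(\frac{\sin(\pi t/M)}{K\sin(\pi t/T)}\Big)^2,\qquad w:=c_0(1-\phi)(1+K\phi),
\]
where $\phi(0)=1$ and $c_0$ normalizes the mean of $w$ to one. Since $\phi$ has mean $1/K$, we have $c_0>1/2$. The frequencies of $w$ satisfy $|\omega|<4\pi/M\le\epsilon$, so $w$ is band-limited.

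On $[0,M/2]$, the function $\phi$ decreases. There, $K\sin(\pi t/T)\ge2\sin(\pi t/(2M))$ by concavity, which gives $1-\phi(t)\ge\sin^2(\pi t/(2M))\ge t^2/M^2$. On $[M/2,T/2]$, we have $\phi\le1/2$, because $K\sin(\pi/(2K))\ge\sqrt2$.

Let $1\le t\le T/2$. If $\phi(t)\le1/2$, then $w(t)>1/4\ge\theta t$. Otherwise $w(t)>Kt^2/(4M^2)\ge\theta t$. Moreover, $1-\phi(k)\le2(1-\phi(t))$ for $1\le k\le t$, so
\[
 \sum_{k=1}^tw(k)\le2c_0(1-\phi(t))\sum_{k=1}^t(1+K\phi(k))\le2Tw(t)\le w(t)/\theta.
\]
This proves \eqref{eq:w}.
\end{IEEEproof}

Let $\widehat\Gamma(\omega)=\sum_{t=0}^{T-1}\Gamma(t)e^{-i\omega t}$, and let $\eta>0$ be small. Take $\Abf$ to be the real symmetric $T\times T$ circulant whose eigenvalues $a(\omega)\ge0$ are given by
\[
 \theta_s\theta_x\,a(\omega)^2=4\sin^2(\omega/2)-\eta/\widehat\Gamma(\omega)\quad\text{if }\widehat\Gamma(\omega)\ne0,
\]
by $a(0)=\beta$, and by $a(\omega)=0$ at the other frequencies. For small $\eta$, the right side lies in $(0,\epsilon^2)$, so $\|\Abf\|_2=\beta$.

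We look for a $T$-periodic traveling wave $s_i^t=s(t-i)$, $x_j^t=x(t-j)$ that satisfies the linear updates of GAMP together with
\begin{equation}\label{eq:wave}
 p(t)-\widehat s(t)=\mu\widehat s(t)+1_{\{t\equiv0\}},\qquad r(t)-\widehat x(t)=\mu\widehat x(t).
\end{equation}
At frequency $\omega$, with $\zeta=e^{i\omega}$ and $\mu=0$, these equations read
\[
 ax-(1-\zeta^{-1})s/\theta_s=1,\qquad as+(\zeta-1)x/\theta_x=0.
\]
They are nonsingular, since $\theta_s\theta_xa^2\ne4\sin^2(\omega/2)$ at every frequency. The resulting transform of $\widehat s(t)$ is
\[
 \frac{\zeta-(2-\theta)+(1-\theta)\zeta^{-1}}{4\sin^2(\omega/2)-\theta_s\theta_xa^2}.
\]
Thus $\widehat s(t)=\sigma(t)/\eta+O(1)$. Since $\sigma$ has mean zero, Lemma~\ref{lem:peak} shows that, for small $\eta$,
\[
 \widehat s(0)>s_0:=\max\Big\{0,\max_{t\not\equiv0}\widehat s(t)\Big\}.
\]
By nonsingularity and continuity, this remains true for some $\mu>0$. Choose a smooth nondecreasing $h$ that equals zero on $(-\infty,s_0]$ and one on $[\widehat s(0),\infty)$. Define the costs by $(F_i^*)'(s)=\mu s+h(s)$ and $G_j(x)=\mu x^2/2$. They have the required curvature bounds, and \eqref{eq:wave} says precisely that $\shat^t=\prox_{F^*}(\pbf^t)$ and $\xhat^t=\prox_G(\rbf^t)$. The wave is therefore a nonconstant periodic orbit.

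\section{Proof of Theorem~\ref{thm:ms}}\label{app:ms}

Write $\taubf_p=\one./\nubf_p^t$, $\lambf=\one./\taubf_r^t$, $\zbf=\Abf\xbf^t$, and $\dbf=\xhat^t-\xbf^t$. The two proximal steps are equivalent to
\begin{equation}\label{eq:msSteps}
 \shat^t=\nabla F(\zhat),\quad\zhat=\zbf+\taubf_p.(\sbf^{t-1}-\shat^t),\qquad\nabla G(\xhat^t)=-\Abf\tran\sbf^t-\lambf.\dbf.
\end{equation}
The stepsizes obey $1/\nu_{s_i}^t=\tau_{p_i}+1/F_i''(\widehat z_i)$ and $1/\tau_{x_j}^{t+1}=\lambda_j+G_j''(\widehat x_j^t)$.

\subsection{Sufficiency}

Rescale $\xbf$ and $\zbf$ so that $L=\mu=1$ and $\|\Abf\|_2^2=\chi$. Then $\tau_{p_i}\le\rho$ for $t\ge1$, and $\lambf\le\Sbf\tran\one$. By \eqref{eq:msSteps}, there is a difference quotient $k_i\in[0,1]$ of $F_i'$ such that
\begin{equation}\label{eq:track}
 F_i'(z_i)-s_i^{t-1}=(1+k_i\tau_{p_i})(\widehat s_i^{\,t}-s_i^{t-1}).
\end{equation}
Let $\ebf^t=\sbf^t-\nabla F(\Abf\xbf^t)$, $\gamma=\theta_s/(1+\rho)$, and $u=\theta_x\sqrt\chi\,\|\dbf\|$. Applying \eqref{eq:track} at time $t+1$ gives $\|\ebf^{t+1}\|\le(1-\gamma)(\|\ebf^t\|+u)$, and so
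\begin{equation}\label{eq:e2}
 \|\ebf^{t+1}\|^2\le(1-\gamma)\|\ebf^t\|^2+(1-\gamma)^2u^2/\gamma.
\end{equation}
Let $D=G(\xbf^t)-G(\xhat^t)+\ip{\nabla G(\xhat^t)}\dbf\ge\|\dbf\|^2/2$. The smoothness of $F$, the strong convexity of $G$, and \eqref{eq:msSteps} give
\begin{equation}\label{eq:fdesc}
 f(\xbf^{t+1})\le f(\xbf^t)+\|\ebf^t\|u+\tfrac12u^2-\theta_xD-\tfrac12\theta_x(1-\theta_x)\|\dbf\|^2.
\end{equation}
With $w=(1-\gamma)/\gamma$, condition \eqref{eq:msSuff} says that $(1+2w)\theta_x\chi<2-\theta_x$. Choose $w'>w$ with $(1+w+w')\theta_x\chi<2-\theta_x$, and define
\[
 V_t:=f(\xbf^t)-f(\xbf^*)+\frac{\|\ebf^t\|^2}{2(1-\gamma)}.
\]
Combining \eqref{eq:e2}, \eqref{eq:fdesc}, and $2\|\ebf^t\|u\le\|\ebf^t\|^2/w'+w'u^2$, we find
\begin{align*}
 V_{t+1}-V_t&\le-\Big(\frac1{2w}-\frac1{2w'}\Big)\|\ebf^t\|^2-\theta_xD+\frac{\theta_x}2\big[(1+w+w')\theta_x\chi-1+\theta_x\big]\|\dbf\|^2\\
 &\le-c\,(\|\ebf^t\|^2+D),
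\end{align*}
since the expression in square brackets is less than one. On the other hand, let $\hbf=\Abf\tran\ebf^t+\lambf.\dbf$. Convexity of $F$ at $\zbf$ and strong convexity of $G$ at $\xhat^t$ give
\[
 f(\xbf^t)-f(\xbf^*)\le D+\ip\hbf{\xbf^*-\xbf^t}-\tfrac12\|\xbf^*-\xhat^t\|^2\le D+\ip\hbf\dbf+\tfrac12\|\hbf\|^2.
\]
Hence $V_t\le C(\|\ebf^t\|^2+D)$, and $V_t$ decays geometrically. Since $f$ is strongly convex, the first claim follows.

\subsection{A Cycle of Period Two}

Let $\ubf,\vbf$ be unit singular vectors with $\Abf\vbf=a\ubf$ and $\Abf\tran\ubf=a\vbf$, where $a=\|\Abf\|_2$. Put $k_s=(2-\theta_s)/\theta_s$ and $k_x=(2-\theta_x)/\theta_x$. By \eqref{eq:msNec}, we can choose $\sigma$ with $\mu k_x/a<\sigma<La/k_s$. For small $\eta>0$, take the stepsizes that solve
\[
 \one./\nubf_s=\Sbf\taubf_x+\one/\eta,\qquad\one./\taubf_x=\Sbf\tran\nubf_s+\one/\eta.
\]
These are the Gaussian stepsize equations, which have a positive solution by \cite[Thm.~1]{RSFS}. Both $\taubf_p$ and $\lambf$ are $O(\eta)$.

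The sequence $\xbf^t=(-1)^t\vbf$, $\sbf^t=(-1)^t\sigma\ubf$ requires $\shat^t=k_s\sbf^t$ and $\xhat^t=-k_x\xbf^t$. By \eqref{eq:msSteps}, it is an orbit with these constant stepsizes if the costs are even and, with $\widehat z_i=(a-\tau_{p_i}(1+k_s)\sigma)u_i$,
\[
 F_i'(\widehat z_i)=k_s\sigma u_i,\quad F_i''(\widehat z_i)=\eta,\qquad
 G_j'(k_xv_j)=(a\sigma-\lambda_j(1+k_x))v_j,\quad G_j''(k_xv_j)=1/\eta.
\]
For $u_i\ne0$, this prescribes the average of $F_i''$ between $0$ and $\widehat z_i$ to be $k_s\sigma/a+O(\eta)\in(0,L)$, and its value at the endpoint to be $\eta\in(0,L)$. A smooth even function with values in $(0,L)$ can meet both requirements. Likewise, for $v_j\ne0$, the prescribed average $a\sigma/k_x+O(\eta)$ and endpoint value $1/\eta$ of $G_j''$ both exceed $\mu$. For coordinates with $u_i=0$ or $v_j=0$, take a quadratic. This completes the proof.

\section{Proof of Theorem~\ref{thm:unique}}\label{app:unique}

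\subsection{Convexity}

Let $\phi$ be one of the $F_i$ or $G_j$, and let $I$ be the interior of its domain. For $\lambda>0$, consider the densities proportional to $e^{-U}$, where $U(\xi)=\phi(\xi)-h\xi+\lambda\xi^2/2$. Their mean $u$ is an increasing bijection from $h\in\R$ onto $I$, and the member with mean $u$ attains the minimum in \eqref{eq:gibbs}. Under this density, let $Y=\xi-u$, $v=\Exp Y^2$, and $m_3=\Exp Y^3$. The function $\phi^{[\lambda]}(u)$ is real-analytic on $I\times(0,\infty)$, and differentiation in the exponential family gives its partial derivatives as
\begin{equation}\label{eq:derivs}
 \partial_u=h-\lambda u,\quad\partial_\lambda=\frac v2,\quad
 \partial_u^2=\frac1v-\lambda,\quad\partial_u\partial_\lambda=\frac{m_3}{2v},\quad
 \partial_\lambda^2=-\frac14\Big(\var(Y^2)-\frac{m_3^2}v\Big)<0.
\end{equation}

The next lemma is proved by the method of \cite{CFM}, which gives the case $a=0$.

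\begin{lemma}\label{lem:var}
For all real $a,b$, we have $\var(aY+bY^2)\le(a^2+2b^2v)/\lambda$.
\end{lemma}

\begin{IEEEproof}
By Moreau regularization and dominated convergence, we may assume that $\phi$ is finite with a Lipschitz derivative. Let $\psi=aY+b(Y^2-v)$ and $w(\xi)=e^{U(\xi)}\int_\xi^\infty\psi e^{-U}$. Then $\psi=U'w-w'$, and $w$ and $w'$ grow at most polynomially. Integration by parts gives
\[
 \Exp\psi^2=\Exp[\psi'w]=\Exp[(w')^2]+\Exp[U''w^2].
\]
Since $U''\ge\lambda$, the Brascamp--Lieb inequality \cite{BL} gives $\Exp[(w')^2]\ge\lambda\var(w)$. Therefore
\begin{align*}
 \Exp\psi^2&=2\Exp[\psi'w]-\Exp[(w')^2]-\Exp[U''w^2]\\
 &\le\big[2\Exp\psi'\,\Exp w-\lambda(\Exp w)^2\big]+\big[2\cov(\psi',w)-2\lambda\var(w)\big]
 \le\frac{(\Exp\psi')^2}\lambda+\frac{\var(\psi')}{2\lambda}.
\end{align*}
Finally, $\Exp\psi'=a$ and $\var(\psi')=4b^2v$.
\end{IEEEproof}

\begin{lemma}\label{lem:logconv}
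The function $\phi^{[\lambda]}(u)$ is jointly convex in $(u,\ln\lambda)$.
\end{lemma}

\begin{IEEEproof}
By \eqref{eq:derivs}, its second derivative in these coordinates along the direction $(d,2b/\lambda)$ is
\[
 \frac{(d+bm_3)^2}v-\lambda d^2+b^2\Big(\frac{2v}\lambda-\var(Y^2)\Big).
\]
Lemma~\ref{lem:var} with $a=-\lambda d$ bounds the last term below by $\lambda^2vd^2-2\lambda bm_3d-\lambda d^2$. The whole expression is thus at least $(d+bm_3-\lambda vd)^2/v\ge0$.
\end{IEEEproof}

Testing \eqref{eq:gibbs} with a narrow uniform density shows that $\Phi_j$ is finite. As a supremum of convex functions, it is convex in $(x,\tau)$, and hence continuous. Writing it as $\sup_{a>0}\{G_j^{[a/\tau]}(x)-a/2\}$ and applying Lemma~\ref{lem:logconv} shows that it is also convex in $(x,\ln\tau)$.

Lemma~\ref{lem:logconv} also shows that $\Psi_i$ is convex in $(z,\ln\tau)$. Moreover, with $\nu=1/\tau$,
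\[
 \partial_\tau\Psi_i=\tfrac12\nu(1-\nu v)=\tfrac12\nu\cov(F_i'(\xi),\xi)>0,
\]
by integration by parts and because $F_i$ is not affine. Since $\ln[\Sbf\taubf]_i$ is convex in $\ln\taubf$, we conclude that $J$ is convex in $(\xbf,\ln\taubf)$.

The sublevel sets of $J$ are compact in $\Omega$. To see this, apply the nonnegativity of relative entropy in \eqref{eq:gibbs}. For every $h$, it gives
\begin{align*}
 \Phi_j(x,\tau)&\ge hx-\ln\textstyle\int e^{h\xi-G_j(\xi)}d\xi, & \Phi_j(x,\tau)&\ge\inf G_j-\tfrac12\ln(2\pi e\tau),\\
 \Psi_i(z,\tau)&\ge hz-\ln\textstyle\int e^{h\xi-F_i(\xi)}d\xi+\tfrac12\ln(2\pi\tau), & \Psi_i(z,\tau)&\ge\inf F_i.
\end{align*}
Every term of $J$ is thus bounded below. A log-concave density is bounded and has exponential tails, so the first line confines $x_j$ to a compact subset of $I_j$ and keeps $\tau_j$ away from zero. The integral in the second line is finite for some $h$. This bounds $\Sbf\taubf$, and hence $\taubf$.

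\subsection{A Descent Inequality}

Write $X=(\xbf,\taubf)$ and $J=\Phi+H$, where $\Phi$ and $H$ are the two sums in \eqref{eq:J}. Call $X$ \emph{regular} if each $(x_j,\tau_j)$ is the mean and variance of a member of the above family for $G_j$, with some $\lambda_j>0$. By \eqref{eq:derivs}, the supremum defining $\Phi_j$ is then attained at $\lambda_j$. By the implicit function theorem, the regular points form an open set on which $\Phi$ is analytic, with $\nabla\Phi_j=(h_j-\lambda_jx_j,-\lambda_j/2)$ and $\partial_\tau^2\Phi_j>0$.

Consider one step of \eqref{eq:gamp} from $\sbf^{t-1}$ and $X=(\xbf^t,\taubf_x^t)$. We use the symbols $\taubf_p,\lambf,\zbf,\dbf$ of Appendix~\ref{app:ms}, and put
\[
 \widehat X=(\xhat^t,\widehat{\taubf}^t),\quad\Delta=\widehat X-X,\quad
 s_i^*(X)=\partial_z\Psi_i(z_i,\tau_{p_i}),\quad\ebf=\sbf^{t-1}-\sbf^*(X).
\]
By \eqref{eq:derivs}, $\widehat X$ is regular, and the step satisfies
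\begin{gather}
 \widehat s_i^{\,t}=\partial_z\Psi_i(\widehat z_i,\tau_{p_i}),\quad
 \nu_{s_i}^t=2\partial_\tau\Psi_i(\widehat z_i,\tau_{p_i}),\quad
 \zhat=\zbf+\taubf_p.(\sbf^{t-1}-\shat^t),\label{eq:spOut}\\
 \nabla\Phi(\widehat X)=-\gbf-(\lambf.\dbf,\zero),\qquad\gbf:=(\Abf\tran\sbf^t,\lambf/2).\label{eq:spIn}
\end{gather}

\begin{lemma}\label{lem:desc}
Let $(X,\ebf)$ range over a compact subset of $\Omega\times\R^m$. There are $c,C>0$ and $\gamma\in(0,1)$ such that, for all $\theta\in(0,1]$,
\begin{align}
 \|\sbf^t-\sbf^*(X+\theta\Delta)\|&\le(1-\gamma)\|\ebf\|+C\theta\|\Delta\|,\label{eq:spTrack}\\
 J(X+\theta\Delta)&\le J(X)-c\theta\|\Delta\|^2+C\theta\|\ebf\|\|\Delta\|+C\theta^2\|\Delta\|^2.\label{eq:spDesc}
\end{align}
\end{lemma}

\begin{IEEEproof}
All quantities in \eqref{eq:spOut}--\eqref{eq:spIn} are continuous in $(X,\ebf)$, so they range over compact sets. Since $\Psi_i$ is convex in $z$, the computation behind \eqref{eq:track} gives $-e_i=(1+k_i\tau_{p_i})(\widehat s_i^{\,t}-s_i^{t-1})$ with $0\le k_i\le C$. Hence $\|\sbf^t-\sbf^*(X)\|\le(1-\gamma)\|\ebf\|$ and $\|\zhat-\zbf\|\le C\|\ebf\|$. The first of these and the smoothness of $\sbf^*$ give \eqref{eq:spTrack}. Together, they give $\|\gbf-\nabla H(X)\|\le C\|\ebf\|$.

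By \eqref{eq:spIn}, $\Phi(\widehat X)-\Phi(X)+\ip\gbf\Delta=-E(X)$, where
\[
 E(X'):=\Phi(X')-\Phi(\widehat X)-\ip{\nabla\Phi(\widehat X)}{X'-\widehat X}+\sum_j\lambda_j(x_j'-\widehat x_j^t)^2.
\]
This function is convex and vanishes with its gradient at $\widehat X$. Its Hessian there is positive definite, because $\lambda_j>0$ and $\partial_\tau^2\Phi_j>0$. By compactness, it grows quadratically on a ball of uniform radius about $\widehat X$. By convexity, it grows at least linearly outside that ball. Since $\Delta$ is bounded, $E(X)\ge c\|\Delta\|^2$. Finally, the convexity of $\Phi$ and the smoothness of $H$ give
\[
 J(X+\theta\Delta)\le J(X)+\theta\big[\Phi(\widehat X)-\Phi(X)+\ip{\nabla H(X)}\Delta\big]+C\theta^2\|\Delta\|^2,
\]
and \eqref{eq:spDesc} follows.
\end{IEEEproof}

\subsection{Existence and Uniqueness}

A state is a fixed point exactly when $\ebf=\zero$ and $\Delta=0$. In that case $X$ is regular and \eqref{eq:spIn} gives $\nabla J(X)=0$, so $X$ minimizes $J$ by convexity. Conversely, let $X$ be a minimizer and take $\sbf^{t-1}=\sbf^*(X)$. Then \eqref{eq:spDesc} with small $\theta$ forces $\Delta=0$. Fixed points therefore correspond one-to-one to minimizers, and every minimizer is regular.

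In the coordinates $(\xbf,\ln\taubf)$, the minimizers form a nonempty compact convex set. If there were two, the line through them would meet this set in a closed segment. But $J$ is analytic near an endpoint of the segment, so it would remain constant slightly beyond that endpoint. This contradiction proves the theorem.

\section{Proof of Theorem~\ref{thm:sp}}\label{app:sp}

Write $\theta=\theta_x=\theta_\tau$, so that $X^{t+1}=X^t+\theta\Delta^t$. Let $J_0$ and $R>0$ bound $J(X^0)$ and $\|\ebf^0\|$ over the given initializations. Apply Lemma~\ref{lem:desc} on the compact set
\[
 \mathcal K=\{(X,\ebf):J(X)\le J_0+1,\ \|\ebf\|\le R\}.
\]
If the state at time $t$ lies in $\mathcal K$, then \eqref{eq:spTrack} gives $\|\ebf^{t+1}\|^2\le(1-\gamma)\|\ebf^t\|^2+C^2\theta^2\|\Delta^t\|^2/\gamma$. Let $K=(1+C^2/(2c))/\gamma$ and $V_t=J(X^t)+\theta K\|\ebf^t\|^2$. Using \eqref{eq:spDesc} and $C\|\ebf\|\|\Delta\|\le\frac c2\|\Delta\|^2+\frac{C^2}{2c}\|\ebf\|^2$, we obtain, for all small $\theta$,
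\[
 V_{t+1}\le V_t-\theta\big(\tfrac c4\|\Delta^t\|^2+\|\ebf^t\|^2\big).
\]
Require also that $\theta KR^2\le1$ and $C\theta\max_{\mathcal K}\|\Delta\|\le\gamma R$. Then $J(X^{t+1})\le V_0\le J_0+1$ and $\|\ebf^{t+1}\|\le R$, so the state stays in $\mathcal K$ by induction. It follows that $\Delta^t\to0$ and $\ebf^t\to\zero$. Every limit point is thus a fixed point, and Theorem~\ref{thm:unique} gives convergence.

For the second claim, it suffices to show that, for small $\theta$, every trajectory enters one compact set that does not depend on $\theta$. Below, all constants are independent of $\theta$ and of the initialization.

The Cram\'er--Rao and Brascamp--Lieb bounds give $\nu_{s_i}\le L$ and $1/(\lambda_j+L)\le\widehat\tau_j\le1/\mu$. Hence $\lambf$ is bounded, and $\taubf_x^t$ eventually stays in a fixed compact subset of $(0,\infty)^n$. By integration by parts, $\shat^t$ and $-\Abf\tran\sbf^t-\lambf.\dbf$ are the expectations of $\nabla F$ and $\nabla G$ under the beliefs. These gradients are Lipschitz and the beliefs have bounded variances, so \eqref{eq:msSteps} holds up to bounded errors for large $t$. With $\ebf^t$ now denoting $\sbf^t-\nabla F(\Abf\xbf^t)$, we get, for some $\gamma\in(0,1)$,
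\begin{equation}\label{eq:iss}
 \|\ebf^{t+1}\|\le(1-\gamma)\|\ebf^t\|+C\theta\|\dbf\|+C,\qquad
 \nabla f(\xbf^t)=-(\lambf+\mathbf k).\dbf-\Abf\tran\ebf^t+O(1),
\end{equation}
where $k_j\in[\mu,L]$ are difference quotients of $G_j'$. The second relation implies
\[
 f(\xbf^{t+1})\le f(\xbf^t)-\mu\theta\|\dbf\|^2+C\theta(1+\|\ebf^t\|)\|\dbf\|+C\theta^2\|\dbf\|^2.
\]
As above, for a suitable $K$ and small $\theta$, the quantity $W_t=f(\xbf^t)-\min f+\theta K\|\ebf^t\|^2$ satisfies
\[
 W_{t+1}\le W_t-c\theta(\|\dbf\|^2+\|\ebf^t\|^2)+C\theta.
\]
Since $f-\min f\le\|\nabla f\|^2/(2\mu)$, we also have $W_t\le C(1+\|\dbf\|^2+\|\ebf^t\|^2)$. Thus $W_{t+1}\le(1-c\theta)W_t+C\theta$, and $\xbf^t$ eventually stays in a fixed ball. Then \eqref{eq:iss} gives $\|\dbf\|\le C(1+\|\ebf^t\|)$ and, for small $\theta$, $\|\ebf^{t+1}\|\le(1-\gamma/2)\|\ebf^t\|+C$. So $\sbf^t$ also eventually stays in a fixed ball, as required.

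\section{Proof of Theorem~\ref{thm:unstable}}\label{app:unstable}

Fix a small $k>0$. Multiply the Gaussian densities with mean zero and variances $1$ and $\frac12$ by factors of the form $1+k\psi$, with $\psi$ smooth, odd, and compactly supported. Choose the two functions $\psi$ so that the resulting densities $b_x$ and $b_z$ have mean zero and third moments $4k$ and $k$, respectively. Their even moments are unchanged. Up to additive constants, set
\[
 G_j(\xi)=-\ln b_x(\xi)-\xi^2/4,\qquad F_i(\xi)=-\ln b_z(\xi)-\xi^2/2.
\]
Then $G_j''=\frac12+O(k)$ and $F_i''=1+O(k)$.

Let $\beta=\sqrt n$. Since $\Abf\one=\beta\one$ and $\Sbf\one=\one$, the states $(s\one,x\one,\tau\one)$ form an invariant set. The point $(s,x,\tau)=(0,0,1)$ is fixed, with $\nu_p=1$, $\nu_s=1/\tau_r=\frac12$, and beliefs $b_x,b_z$. It is the only fixed point, by Theorem~\ref{thm:unique}.

Write $a=\theta_s$ and $b=\theta_x$. Now let $s,x,\tau,P,R,-\ell$ denote the perturbations of $s^{t-1}$, $x^t$, $\tau_x^t$, $p^t$, $r^t/\tau_r^t$, $\nu_s^t$. Differentiating the means and variances of the beliefs gives the linearization
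\[
\begin{aligned}
 P&=s+\beta x,&\quad \ell&=kP+\tau/4,&\quad s^+&=(1-a)s+a(P-k\tau)/2,\\
 R&=x/2-\beta s^+,& \tau^+&=4kR+\ell,& x^+&=(1-b)x+b(R+2k\ell).
\end{aligned}
\]
With $E=\zeta-\frac14$ and $k_0=k^2/2+4k^4$, its characteristic polynomial is
\begin{align*}
 \zeta^3+c_2\zeta^2+c_1\zeta+c_0={}&(\zeta-1+a)(\zeta-1+b)E-b(\zeta-1+a)\big(2k^2\beta\zeta+\tfrac12E+k^2\big)\\
 &-a(\zeta-1+b)\big(2k^2\beta\zeta+\tfrac12E-\tfrac12k^2\big)+ab\big(\tfrac12E+k_0\big)\big(\tfrac12+\beta^2\zeta\big).
\end{align*}
Put $X=(a+b)\beta$ and $Y=ab\beta^2$. Up to errors $O((X+Y)/\beta)$ that are uniform in $a,b\in(0,1]$,
\[
 c_2=-\tfrac94-2k^2X+\tfrac12Y,\qquad c_1=\tfrac32+2k^2X+(k_0-\tfrac18)Y,\qquad c_0=-\tfrac14.
\]
Suppose that all the roots $\zeta_1,\zeta_2,\zeta_3$ lie in the closed unit disk. Then $|c_2|\le3$ and $|c_0|\le1$. Since nonreal roots occur in conjugate pairs,
\[
 0\le\prod_{i<j}(1-\zeta_i\zeta_j)=1-c_1+c_0c_2-c_0^2=-\tfrac32k^2X-k_0Y+O\big((X+Y)/\beta\big).
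\]
Once $n$ is large in terms of $k$ alone, the right side is negative for all $a,b\in(0,1]$. Hence there is an eigenvalue outside the closed unit disk.

It remains to deduce nonconvergence. On the invariant set $\R^2\times(0,\infty)$, the iteration is a real-analytic map. Its Jacobian determinant at the fixed point is $-c_0=\frac14(1-\frac a2)(1-\frac b2)+O(k^2)$, which is nonzero for small $k$. The determinant therefore vanishes only on a null set, and preimages of null sets are null. By the center-stable manifold theorem \cite[Thm.~III.7]{Shub}, the points whose forward orbits stay in a small neighborhood of the fixed point lie in a $C^1$ manifold of dimension at most two. The points attracted to the fixed point lie in the iterated preimages of this manifold, and so form a null set. Finally, the curvature bounds keep $\tau_x^t$ away from zero, so any convergent orbit must converge to the fixed point. This proves the theorem.

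\end{document}
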